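\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OV}{\mathrm{OV}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\SVo}{\widetilde{\mathrm{SV}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cond}[theorem]{Condition}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of the Stable Volume Theorem for Persistent Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Obayashi proved that, in codimension one, the stable volume of a birth-death pair is the intersection of its optimal volumes over a family of perturbed filtrations.
  This paper gives a short, self-contained proof.
  The original argument builds a perturbation for each simplex to be excluded and separates two cases.
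  We build a single perturbation, by collapsing an interval of levels to its midpoint and breaking the resulting ties along one path.
  Its optimal volume is exactly the stable volume, so the intersection is attained.
\end{abstract}

\section{Introduction}\label{sec:intro}

Persistent homology (PH) \cite{elz,zc} summarizes a filtered complex by a collection of birth-death pairs.
To interpret a pair, one wants to locate it in the complex.
An \emph{optimal volume} \cite{voc} does so by means of a smallest chain whose boundary is born and dies with the pair.
Since an arbitrarily small noise can change this chain, Obayashi \cite{sv} introduced the \emph{stable volume}.
His main theorem identifies it, for the $(n-1)$th PH of a complex in $\R^n$, with the part of the optimal volume that survives the noise.
Our purpose is to simplify the proof of that theorem.

\subsection{Previous research}

Schweinhart \cite{schweinhart} and Obayashi \cite{voc} used Alexander duality to describe optimal volumes in codimension one by persistence trees and by connected components in the dual graph. Lenzen and Renkin \cite{lr} developed this approach further.
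Dey, Hou, and Mandal \cite{dhm} represented persistent cycles as cuts that separate the death simplex from the later simplices and the exterior.
Hou, Nayyeri, and Zhang \cite{hnz} showed directly that, on a manifold, a search from the death simplex finds the optimal volume.

These works treat one filtration at a time.
The only proof of the stable volume theorem known to us is the original one \cite{sv}.

\subsection{Results}

We prove the following theorem, whose notation is defined in Section~\ref{sec:prelim}. The coefficient field is always $\Z/2\Z$.

\begin{theorem}\label{thm:main}
  Let $X$ be a finite $n$-dimensional simplicial complex in $\R^n$, or more generally a complex satisfying Condition~\ref{cond}.
  Let $r$ be an order with levels on $X$, and let $(\tau_0,\omega_0)$ be a birth-death simplices pair of its $(n-1)$th PH.
  For every $\epsilon>0$,
  \begin{equation}\label{eq:main}
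    \SV_\epsilon(r,\tau_0,\omega_0)
    =\SVo_\epsilon(r,\tau_0,\omega_0)
    =\bigcap_{q\in\mathcal{R}_\epsilon}\OV(q,\omega_0).
  \end{equation}
  Moreover, this set equals $\OV(q,\omega_0)$ for a single $q\in\mathcal{R}_\epsilon$, whose level function can be chosen injective.
\end{theorem}

Here $\SV_\epsilon$ is the stable volume defined by persistence trees, $\SVo_\epsilon$ is the one defined by optimization, and $\mathcal{R}_\epsilon$ is the family of allowed perturbations.
Equation~\eqref{eq:main} contains both main theorems of \cite[Sections 3 and 4.1]{sv}, without their convexity assumption.
By the last sentence of the theorem, the intersection does not change if it is restricted to injective level functions.
This gives the version stated in the introduction of \cite{sv}, for all $\epsilon>0$.

The only result about PH that we take for granted is the interval decomposition, which is needed to define birth-death pairs.

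\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the definitions.
Section~\ref{sec:proof} proves the theorem for $\SVo_\epsilon$, and Section~\ref{sec:trees} shows that $\SV_\epsilon=\SVo_\epsilon$.
Section~\ref{sec:example} gives an example and a comparison with the original proof.
Section~\ref{sec:conclusion} concludes.

\section{Persistent homology, optimal volumes, and stable volumes}\label{sec:prelim}

We write $X^{(k)}$ for the set of $k$-simplices of $X$ and identify a $k$-chain with a subset of $X^{(k)}$.

\begin{cond}\label{cond}
  $X$ is a finite simplicial complex of dimension $n\geq1$ such that
  \begin{itemize}
  \item[(a)] each $(n-1)$-simplex is a face of at most two $n$-simplices, and
  \item[(b)] $\partial z\neq\emptyset$ for every nonempty $z\subseteq X^{(n)}$.
  \end{itemize}
\end{cond}

A finite $n$-dimensional complex in $\R^n$ has both properties.
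For (a), two $n$-simplices with a common facet lie on opposite sides of it.
For (b), a generic ray starting inside $z$ leaves $z$ for the last time through a facet that belongs to only one simplex of $z$.

\subsection{Persistent homology}

An \emph{order with levels} $q=(\hat q,\preceq_q)$ consists of a total order on $X$ in which every simplex comes after its proper faces, and a function $\hat q\colon X\to\R$ that is nondecreasing in this order.
List the simplices as $\sigma_1\prec_q\dots\prec_q\sigma_N$ and put $X_i=\{\sigma_1,\dots,\sigma_i\}$.
The sequence $H_{n-1}(X_0)\to\dots\to H_{n-1}(X_N)$ is a direct sum of interval modules, and the multiset of intervals is unique \cite{zc}.
Each finite interval $[i,j)$ gives a \emph{birth-death simplices pair} $(\sigma_i,\sigma_j)$, where $\sigma_j$ is an $n$-simplex.

From now on we fix $r$, $(\tau_0,\omega_0)$, and $\epsilon$ as in Theorem~\ref{thm:main}, and put
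\[
  b=\hat r(\tau_0),\qquad U_\epsilon=\{\sigma\in X\mid \hat r(\sigma)\geq b+\epsilon\}.
\]
The family $\mathcal{R}_\epsilon$ consists of the orders with levels $q$ that satisfy $\|\hat q-\hat r\|_\infty<\epsilon/2$ and the \emph{order condition}
\begin{equation}\label{eq:order}
  \sigma\prec_r\omega_0\ \Longrightarrow\ \sigma\prec_q\omega_0\qquad(\sigma\in X).
\end{equation}

Let $\omega_\infty$ be an extra symbol, placed after all simplices in every order.
We call $z\subseteq X^{(n)}\cup\{\omega_\infty\}$ \emph{$q$-admissible} if $\omega_0$ is its $\preceq_q$-largest element.
Such a set omits $\omega_\infty$, so it is a chain.
The next lemma is a form of the standard pairing rule (see \cite[Chapter VII]{eh}).

\begin{lemma}\label{lem:pairing}
  For every order with levels $q$, the simplex $\omega_0$ is the death simplex of exactly one pair $(\tau_q,\omega_0)$. In the order $\preceq_q$,
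  \begin{equation}\label{eq:minmax}
    \tau_q=\min\{\max\partial z\mid z\text{ is $q$-admissible}\}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\omega_0=\sigma_j$ and $i<j$.
  Comparing the kernels of the maps from $H_{n-1}(X_i)$ to $H_{n-1}(X_j)$ and to $H_{n-1}(X_{j-1})$, we see that the number of intervals $[i',j)$ with $i'\leq i$ is
  \[
    \dim\bigl(Z_{n-1}(X_i)\cap B_{n-1}(X_j)\bigr)-\dim\bigl(Z_{n-1}(X_i)\cap B_{n-1}(X_{j-1})\bigr).
  \]
  This is at most one, since $X_j$ has only one more simplex than $X_{j-1}$.
  As $\partial$ is injective on $n$-chains, it equals one exactly when some chain $z$ with $\omega_0\in z\subseteq X_j$ has $\partial z\subseteq X_i$.
  For $i=j-1$ we can take $z=\{\omega_0\}$.
  So exactly one interval ends at $j$, and it starts at the least $i$ for which such a $z$ exists.
\end{proof}

In particular, $\tau_r=\tau_0$.

\subsection{Optimal volumes and stable volumes by optimization}

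A set $U\subseteq X$ is \emph{$q$-upper} if $\sigma\in U$ and $\sigma\prec_q\sigma'\in X$ imply $\sigma'\in U$.
For such a set, put $\mathcal{F}=\{\sigma\in U\mid\sigma\prec_q\omega_0\}$ and consider the following problem on $n$-chains:
\begin{equation}\label{eq:opt}
  \text{minimize } |z| \quad\text{subject to}\quad
  \omega_0\in z\subseteq\{\omega_0\}\cup\mathcal{F},\quad \partial z\cap\mathcal{F}=\emptyset.
\end{equation}

\begin{definition}[\cite{voc,sv}]
  The \emph{optimal volume} $\OV(q,\omega_0)$ is the solution of \eqref{eq:opt} for $U=\{\sigma\mid\sigma\succ_q\tau_q\}$, under the additional constraint $\tau_q\in\partial z$.
  The \emph{stable volume by optimization} $\SVo_\epsilon(r,\tau_0,\omega_0)$ is the solution of \eqref{eq:opt} for $q=r$ and $U=U_\epsilon$.
\end{definition}

Existence and uniqueness of these solutions are shown in Section~\ref{subsec:component}.

\subsection{Dual graph and persistence trees}

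The \emph{dual graph} has vertex set $X^{(n)}\cup\{\omega_\infty\}$ and edge set $X^{(n-1)}$.
The two endpoints of an edge are the $n$-simplices containing it, with $\omega_\infty$ standing in for any that are missing.
Loops and parallel edges are allowed, and the words ``vertex'' and ``edge'' always refer to this graph.
For $z\subseteq X^{(n)}$, the boundary $\partial z$ is the set of edges with exactly one endpoint in $z$.

The \emph{persistence trees} of $r$ \cite{schweinhart,voc} are built as follows.
Start with each vertex as the root of its own tree,\footnote{In \cite{sv} a vertex is inserted when the scan reaches it. The result is the same, because the scan reaches both endpoints of an edge before the edge.}
and scan the edges in decreasing $\preceq_r$-order.
If the endpoints of the current edge $\tau$ lie in different trees, with roots $\omega\prec_r\omega'$, make $\omega$ a child of $\omega'$ by an arrow $\omega\xrightarrow{\tau}\omega'$.

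\begin{definition}[\cite{sv}]
  The \emph{stable volume} $\SV_\epsilon(r,\tau_0,\omega_0)$ consists of $\omega_0$, the vertices $\omega$ having an arrow $\omega\xrightarrow{\tau}\omega_0$ with $\tau\in U_\epsilon$, and all descendants of these vertices $\omega$.
\end{definition}

\section{Stable volumes under perturbation}\label{sec:proof}

Write $S=\SVo_\epsilon(r,\tau_0,\omega_0)$.
Two claims give all of Theorem~\ref{thm:main} except its first equality.

\begin{claim}\label{claim:contain}
  $S\subseteq\OV(q,\omega_0)$ for every $q\in\mathcal{R}_\epsilon$.
\end{claim}

\begin{claim}\label{claim:attain}
  $S=\OV(q,\omega_0)$ for some $q\in\mathcal{R}_\epsilon$ with $\hat q$ injective.
\end{claim}

\subsection{Volumes as connected components}\label{subsec:component}

For $U\subseteq X$, let $K(U)$ be the set of vertices that can be reached from $\omega_0$ along edges belonging to $U$.
It contains $\omega_0$ and is monotone in $U$.
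We write $K(\succ_q\tau)$ and $K(\succeq_q\tau)$ when $U$ is $\{\sigma\mid\sigma\succ_q\tau\}$ and $\{\sigma\mid\sigma\succeq_q\tau\}$, respectively.
A path can leave a chain $z$ only through $\partial z$, so
\begin{equation}\label{eq:trap}
  \omega_0\in z \text{ and } \partial z\cap U=\emptyset\ \Longrightarrow\ K(U)\subseteq z.
\end{equation}

The following lemma is known in substance.
Its first part is an instance of the bottleneck duality between paths and cuts \cite{ef}, for the cuts used in \cite{dhm}.
Its second part is essentially the argument of \cite[Section 5]{hnz}; see also \cite{voc} and \cite[Section 4.1]{sv}.

\begin{lemma}\label{lem:component}
  Let $U$ be $q$-upper. Then $K(U)$ is $q$-admissible if and only if $\tau_q\notin U$.
  In that case $K(U)$ is the unique solution of \eqref{eq:opt}.
\end{lemma}

\begin{proof}
  By \eqref{eq:minmax}, we have $\tau_q\notin U$ if and only if some $q$-admissible $z$ has $\partial z\cap U=\emptyset$.
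  If such a $z$ exists, then $K(U)$ is $q$-admissible by \eqref{eq:trap}.
  Conversely, if $K(U)$ is $q$-admissible, we can take $z=K(U)$, since no edge of $U$ leaves $K(U)$.

  In that case $K(U)$ is feasible for \eqref{eq:opt}, because each of its vertices other than $\omega_0$ has a face in $U$ and therefore lies in $U$.
  If $z$ is any feasible chain, all of $\partial z$ precedes $\omega_0$.
  Hence $\partial z\cap U=\partial z\cap\mathcal{F}=\emptyset$, and $K(U)\subseteq z$ by \eqref{eq:trap}.
\end{proof}

The additional constraint for optimal volumes is automatic: a feasible $z$ has $\max\partial z\preceq_q\tau_q$, and \eqref{eq:minmax} forces equality.
Since $\tau_0\notin U_\epsilon$, we obtain
\begin{equation}\label{eq:volumes}
  \OV(q,\omega_0)=K(\succ_q\tau_q),\qquad S=K(U_\epsilon).
\end{equation}
In particular, $S$ is $r$-admissible and $\partial S\cap U_\epsilon=\emptyset$.

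\subsection{Proof of Claim~\ref{claim:contain}}

By \eqref{eq:minmax} for $r$, there is an $r$-admissible chain $z$ with $\hat r\leq b$ on $\partial z$.
It is $q$-admissible by \eqref{eq:order}, so \eqref{eq:minmax} for $q$ gives $\tau\in\partial z$ with $\tau_q\preceq_q\tau$.
For every $\sigma\in U_\epsilon$,
\[
  \hat q(\tau_q)\leq\hat q(\tau)<b+\epsilon/2<\hat q(\sigma),
\]
and hence $\sigma\succ_q\tau_q$.
Thus $K(U_\epsilon)\subseteq K(\succ_q\tau_q)$, which is the claim by \eqref{eq:volumes}. \qed

\subsection{Proof of Claim~\ref{claim:attain}}\label{subsec:attain}

\emph{A path out of $S$.}
By Lemma~\ref{lem:component}, $K(\succeq_r\tau_0)$ is not $r$-admissible.
So there is a simple path from $\omega_0$ to a vertex $\omega_1\succ_r\omega_0$ whose edges all have $\hat r\geq b$.
Since $S$ is $r$-admissible, $\omega_1\notin S$.
Let $e_1,\dots,e_m$ be the edges of this path after its last vertex in $S$.
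Then $e_1\in\partial S$, while $e_2,\dots,e_m$ have no endpoint in $S$.
Put
\[
  W=\{\sigma\in X\mid b\leq\hat r(\sigma)<b+\epsilon\}.
\]
Every $e_i$ lies in $W\cup U_\epsilon$, and $e_1\in W$ because $\partial S\cap U_\epsilon=\emptyset$.

\medskip\noindent
\emph{The perturbation.}
Let $b'=\max_{\sigma\in W}\hat r(\sigma)$, and set
\[
  \hat q=(b+b')/2 \ \text{ on } W,\qquad \hat q=\hat r \ \text{ elsewhere}.
\]
The set $W$ is an interval of the order $\preceq_r$, followed by $U_\epsilon$.
Define $\preceq_q$ by rearranging this interval, and nothing else, into three consecutive groups:
\begin{enumerate}
\item the simplices of $W$ of dimension less than $n$ other than the $e_i$, in their old order;
\item the $e_i$ that lie in $W$, in order of increasing $i$;
\item the $n$-simplices of $W$, in their old order.
\end{enumerate}
Faces still come first.
Indeed, a proper face is never in group 3, and a proper face in group 2 can only be a face of an $n$-simplex.
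The function $\hat q$ is nondecreasing in the new order, and $\|\hat q-\hat r\|_\infty=(b'-b)/2<\epsilon/2$.
Whatever preceded an $n$-simplex still precedes it.
Therefore $q\in\mathcal{R}_\epsilon$, and the order of the vertices is unchanged.

\medskip\noindent
\emph{Its optimal volume.}
The edges after $e_1$ in the order $\preceq_q$ are exactly $e_2,\dots,e_m$ and the edges in $U_\epsilon$.
None of them lies in $\partial S$.
By \eqref{eq:trap} and $S=K(U_\epsilon)$, we get
\[
  K(\succ_q e_1)=S,
\]
which is $q$-admissible.
On the other hand, $K(\succeq_q e_1)$ is not $q$-admissible, since $e_1,\dots,e_m$ lead from $S$ to $\omega_1\succ_q\omega_0$.
By Lemma~\ref{lem:component}, these two statements say that $\tau_q\preceq_q e_1$ and $\tau_q\succeq_q e_1$.
Hence $\tau_q=e_1$, and $\OV(q,\omega_0)=S$ by \eqref{eq:volumes}.

Finally, add $i\delta$ to the level of the $i$th simplex in the order $\preceq_q$.
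For small $\delta>0$ this makes $\hat q$ injective and keeps $q$ in $\mathcal{R}_\epsilon$.
The order does not change, so neither does the optimal volume. \qed

\section{The formalization by persistence trees}\label{sec:trees}

The following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
  $\SV_\epsilon(r,\tau_0,\omega_0)=S$.
\end{lemma}

\begin{proof}
  Throughout the scan, two vertices lie in the same tree exactly when the edges scanned so far connect them, and each root is the largest vertex of its tree.
  This holds at the start, and every step preserves it.

  Pause the scan when exactly the edges in $U_\epsilon$ have been treated.
  The tree containing $\omega_0$ has vertex set $K(U_\epsilon)=S$.
  Its root is $\omega_0$, because $S$ is $r$-admissible.
  The current children of $\omega_0$ are precisely its final children whose arrows have labels in $U_\epsilon$.
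  New arrows only join roots, so the subtrees of these children never change again.
  Together with $\omega_0$, they therefore form $\SV_\epsilon(r,\tau_0,\omega_0)$.
\end{proof}

\section{Example and comparison}\label{sec:example}

\subsection{A triangulated pentagon}

Cut a convex pentagon into three triangles $A,\omega_0,B$ by two diagonals $\alpha=A\cap\omega_0$ and $\beta=\omega_0\cap B$.
Let $\gamma$ be a side of the pentagon that belongs to $B$.
Give $\gamma,\beta,\alpha,A,B,\omega_0$ the levels $0,1,2,4,5,6$, and give all other simplices level $-1$.
Then $\tau_0=\gamma$ and $\OV(r,\omega_0)=\{A,\omega_0,B\}$.
For $\epsilon=3$ we have $S=\{\omega_0\}$ and $W=\{\gamma,\beta,\alpha\}$.

The path out of $S$ is $e_1=\beta$, $e_2=\gamma$.
Our perturbation gives all of $W$ level $1$ and orders it as $\alpha\prec_q\beta\prec_q\gamma$.
Then $\tau_q=\beta$ and $\OV(q,\omega_0)=\{\omega_0\}$.
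Merely moving the edges of $\partial S\cap W$ to the front of $W$ would not suffice: the order $\beta\prec\alpha\prec\gamma$ has optimal volume $\{A,\omega_0\}$.
The path tells us which edge of $\partial S$ to put last.

\subsection{Comparison with the original proof}

We share with \cite{sv} the dual graph, the division into two claims, and the idea of perturbing along a path.
The estimate $\hat q(\tau_q)<b+\epsilon/2$ is also from \cite{sv}.
There it is proved by contradiction from properties of the merge-tree algorithm, whereas here it is read off from \eqref{eq:minmax}.

The main saving is in the second claim.
In \cite[Section 3.3]{sv}, one fixes a simplex of $\OV(r,\omega_0)\setminus S$ and finds the edge at which its component merges with that of $\omega_0$.
Two cases arise, according to whether a path from $\omega_0$ to the birth edge can avoid that component.
Each case has its own perturbation, and their analysis takes sixteen numbered facts.
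In the example above, $A$ belongs to the first case and $B$ to the second.
Section~\ref{subsec:attain} removes all such simplices at once, with no case distinction.

The prerequisites are also lighter.
The original proof imports from \cite{voc} the description of pairs and optimal volumes by persistence trees, which rests on Alexander duality, and it treats the optimization problem for stable volumes by a separate argument.
Lemmas~\ref{lem:pairing} and~\ref{lem:component} replace both.

\section{Concluding remarks}\label{sec:conclusion}

The stable volume is the least member, under inclusion, of the family $\{\OV(q,\omega_0)\mid q\in\mathcal{R}_\epsilon\}$.
Its boundary is therefore a volume-optimal cycle for a filtration within distance $\epsilon/2$ of the given one.
As in \cite{sv}, the result concerns codimension one, a fixed complex, and perturbations that satisfy the order condition \eqref{eq:order}.

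\end{document}
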